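\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[P\'olya's theorem with arbitrary singularities]{P\'olya's Shire theorem for generic M\"obius transforms of an arbitrary meromorphic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any non-constant meromorphic function in any plane domain. We show that for all $a$ outside a set of Hausdorff dimension zero, the zero-counting measures of the successive derivatives of $1/(f-a)$ converge to an explicit measure, whose support is the Voronoi diagram of the singularities. Nothing is assumed about these singularities, and natural boundaries are allowed. The exceptional set cannot be dispensed with, and may be uncountable. The proof rests on a theorem on power series: outside such a set of values, $1/(f-a)$ has no Ostrowski gaps. We also obtain the corresponding convergence of currents for an arbitrary holomorphic vector field on a complex manifold.
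\end{abstract}

\maketitle

\section{Introduction}

By P\'olya's Shire theorem \cite{Po1,Po2}, the zeroes of the high derivatives of a function meromorphic in the plane trace out the Voronoi diagram of its poles. B\o gvad and H\"agg \cite{BH} found the limiting distribution of these zeroes for rational functions, and closed their paper by asking about arbitrary meromorphic functions. We take up this question for functions on an arbitrary domain, with arbitrary singularities on its boundary.

Let $Q$ be holomorphic in a domain $U\subset\bC$, and not the restriction of an entire function. Write $\rho(z)$ for the radius of convergence of the Taylor series of $Q$ at $z$, that is, the distance from $z$ to the nearest singularity. Put
\[
\Psi_n:=\frac1n\log\left|\frac{Q^{(n)}}{n!}\right|,\qquad \Psi:=-\log\rho .
\]
These functions are subharmonic, and we consider their Riesz measures
\[
\mu_n:=\frac{1}{2\pi}\Delta\Psi_n=\frac1n\sum_{Q^{(n)}(z)=0}\delta_z,\qquad
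\mu:=\frac1{2\pi}\Delta\Psi ,
\]
where zeroes are counted with multiplicity. We call $\mu$ the \emph{Voronoi measure} of $Q$. It depends only on the location of the singularities. For rational $Q$ it is, up to normalization, the measure of \cite{BH}.

In general $\mu_n$ does not tend to $\mu$. Our main result says that this failure is always confined to a very small set of exceptional values.

\begin{theorem}\label{th:main}
Let $f$ be a non-constant meromorphic function in a domain $\Omega\subset\bC$. There is a set $E\subset\bC$ of Hausdorff dimension zero such that for every $a\notin E$ the following holds for $Q=1/(f-a)$ in $U=\Omega\setminus f^{-1}(a)$.

\noindent{\rm (i)} The zero-counting measures $\mu_n$ converge vaguely to the Voronoi measure $\mu$.

\noindent{\rm (ii)} The potentials $\Psi_n$ converge in $L^1_{loc}$ to $\Psi=-\log\rho$.
\end{theorem}

The convergence is along the full sequence, and (i) follows from (ii) by applying $\Delta$. Taking $f=1/Q_0$, we see that any non-constant meromorphic function $Q_0$ obeys the Voronoi law after almost any perturbation $Q_0/(1-aQ_0)$. If $Q_0$ is bounded and $a$ is small, this creates no new poles.

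For instance, let $f$ be any bounded holomorphic function in the unit disc with the unit circle as natural boundary, however lacunary its Taylor series. Then for all $|a|>\sup|f|$ outside $E$, the $n$th derivative of $1/(f-a)$ has
\[
\frac{nr}{1-r}+o(n)
\]
zeroes in $|z|<r$, and their arguments are asymptotically uniformly distributed (Example \ref{ex:disc}). Already here the exceptional values can form a dense $G_\delta$ in an open set (Proposition \ref{prop:sharp}). So $E$ cannot be taken countable.

Earlier extensions of P\'olya's theorem treat particular kinds of singularities. The accumulation set of the zeroes is known for algebraic singularities \cite{SP} and for automorphic functions \cite{We}. The limit measure is known for rational functions multiplied by the exponential of a polynomial \cite{Ha} or of a rational function \cite{HS}, and for meromorphic functions on compact translation surfaces \cite{BSTW}. Those theorems need no exceptional set, and so are not contained in ours, but they depend on the explicit form of the function near an isolated singularity. R\aa dstr\"om \cite{Ra} studied limit points of the zeroes for general analytic functions, and Gethner \cite{Ge} located them for Hadamard gap series. We know of no earlier limit law for the full sequence that allows arbitrary singularities.

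With no local form available, we work with Taylor coefficients. A series $\sum c_nt^n$ with radius of convergence $R\in(0,\infty)$ has \emph{Ostrowski gaps} if there are $\eps,\delta>0$ such that, for infinitely many $N$,
\begin{equation}\label{eq:gap}
|c_n|R^n\le e^{-\delta N}\qquad\text{whenever } N\le n\le(1+\eps)N .
\end{equation}
Theorem \ref{th:main} is deduced from the following result.

\begin{theorem}\label{th:gaps}
Let $f$ be a non-constant germ of a meromorphic function at $0$. For all $a$ outside a set of Hausdorff dimension zero, the Taylor series of $1/(f-a)$ at $0$ has a finite radius of convergence and no Ostrowski gaps.
\end{theorem}

The derivatives of $g=1/(f-a)$ with respect to $a$ are multiples of the powers of $g$. So for most $a$, a gap of $g$ is shared by all its powers. A long common gap lets us continue $g$ beyond its circle of convergence, which is absurd. The main work is to show that a short common gap, with $\eps$ arbitrarily small, forces a long one.

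Section \ref{sec:voronoi} describes $\mu$ and makes the reduction to gaps. Section \ref{sec:long} treats long gaps, and Section \ref{sec:proof} the general case. In Section \ref{sec:higher} we replace $\mathrm d/\mathrm dz$ by any holomorphic vector field, in any dimension. The last section contains an application to partial sums and two questions.

\section{Voronoi diagrams and the radius of convergence}\label{sec:voronoi}

\subsection{Definition}
Let $Q$, $U$ and $\rho$ be as in the introduction, and put $c_n(z)=Q^{(n)}(z)/n!$. The function $\rho$ is finite, positive and locally Lipschitz. By Cauchy's estimates the $\Psi_n$ are locally uniformly bounded above, and by the Cauchy--Hadamard formula
\begin{equation}\label{eq:CH}
\limsup_{n\to\infty}\Psi_n(z)=\Psi(z),\qquad z\in U .
\end{equation}
Fatou's lemma then shows that the continuous function $\Psi$ is subharmonic.

The \emph{shire} of $\zeta\in\bC$ is the interior of $\{z\in U:\rho(z)=|z-\zeta|\}$. The \emph{Voronoi diagram} $\Vor_Q$ is the set of points of $U$ that lie in no shire.

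\begin{lemma}
The support of $\mu$ is $\Vor_Q$.
\end{lemma}

\begin{proof}
In a shire $\Psi$ is harmonic. Conversely, let $\Psi$ be harmonic near $z_0$, and let $\zeta$ be a singular point on the circle of convergence with centre $z_0$. For $z$ near $z_0$ we have $\rho(z)\le|z-\zeta|$. So the harmonic function $\Psi(z)+\log|z-\zeta|$ is non-negative near $z_0$ and vanishes at $z_0$. Hence it vanishes near $z_0$.
\end{proof}

Thus, in Theorem \ref{th:main}, every neighbourhood of a point of $\Vor_Q$ contains at least a constant times $n$ zeroes of $Q^{(n)}$, for all large $n$.

\begin{example}
If $Q$ is meromorphic in $\bC$ with poles $z_1,z_2,\dotsc$, then $\Vor_Q$ is the usual Voronoi diagram. On the edge between the shires of $z_i$ and $z_j$,
\[
\mu=\frac1{2\pi}\,\frac{|z_i-z_j|}{|z-z_i|\,|z-z_j|}\dd s ,
\]
where $s$ is arc length; see \cite[Section 2]{BH}.
\end{example}

\begin{example}\label{ex:disc}
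Let $Q$ be holomorphic in the unit disc, with the unit circle as natural boundary. Then $\rho(z)=1-|z|$, the diagram is the whole disc, and
\[
\mu=\frac{\dd\lambda(z)}{2\pi|z|(1-|z|)^2},\qquad \mu(\{|z|<r\})=\frac r{1-r},
\]
where $\lambda$ is area measure.
\end{example}

\subsection{Reduction to Ostrowski gaps}
We use the following standard compactness theorem \cite[Theorem 4.1.9]{Ho}.

\medskip
\noindent(H) \emph{Let $v_n$ be subharmonic functions in a domain, locally uniformly bounded above. Then a subsequence converges either locally uniformly to $v\equiv-\infty$, or in $L^1_{loc}$ to a subharmonic function $v$. Along such a subsequence, $\limsup\max_Kv_n\le\max_Kv$ for every compact set $K$.}

\begin{lemma}\label{lem:reduction}
Suppose that the Taylor series of $Q$ at $z$ has no Ostrowski gaps, for all $z$ in a dense subset of $U$. Then $\Psi_n\to\Psi$ in $L^1_{loc}(U)$.
\end{lemma}

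\begin{proof}
Otherwise, by (H) and \eqref{eq:CH}, a subsequence $\Psi_N$ has a limit $v$ with $v(z_0)<\Psi(z_0)-3\delta$ for some $z_0$ and some $\delta>0$. Choose $s>0$ so that $v<\Psi(z_0)-3\delta$ and $\Psi>\Psi(z_0)-\delta$ on the disc $|z-z_0|\le2s$. By (H), we have $\Psi_N\le\Psi(z_0)-3\delta$ on this disc for all large $N$ in the subsequence. For $|z-z_0|<s$ and $j\ge0$, Cauchy's estimate gives
\[
|c_{N+j}(z)|=\frac{N!}{(N+j)!}\,|c_N^{(j)}(z)|\le s^{-j}\rho(z)^{-N}e^{-2\delta N}.
\]
So \eqref{eq:gap} holds at $z$ as soon as $\eps\log(\rho(z)/s)\le\delta$. The Taylor series therefore has Ostrowski gaps at every point of an open disc, contrary to the hypothesis.
\end{proof}

\section{When the gaps are long}\label{sec:long}

We first identify the exceptional values and settle the case $\eps\ge1$ in \eqref{eq:gap}, where the argument is elementary. Write $[t^n]g$ for the $n$th coefficient of a power series $g$. Call $g$ \emph{dominant} if, for each $k\ge2$,
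\begin{equation}\label{eq:dominant}
\bigl|[t^n]g^k\bigr|\le e^{2k\sqrt n}\,\bigl|[t^n]g\bigr|\qquad\text{for all large } n .
\end{equation}
This property is invariant under rescaling of $t$.

\begin{lemma}\label{lem:generic}
Let $f$ be a non-constant meromorphic germ at $0$. For all $a\ne f(0)$ outside a set of Hausdorff dimension zero, $g=1/(f-a)$ is dominant.
\end{lemma}

\begin{proof}
Put $c_n(a)=[t^n]g$. This is a polynomial of degree at most $n+1$ in $1/(f(0)-a)$, or in $a$ if $f(0)=\infty$. So it is either identically zero or a rational function with at most $2n+2$ zeroes and poles in $\bC$, counted with multiplicity. Let $Z_n$ be the set of these points, with $Z_n=\emptyset$ if $c_n\equiv0$.

Discard those $a$ that lie within $e^{-\sqrt n}$ of $Z_n$ for infinitely many $n$. They form a set of dimension zero, since $\sum ne^{-\alpha\sqrt n}<\infty$ for every $\alpha>0$.

For any other $a\neq f(0)$ and large $n$, put $s=e^{-\sqrt n}/(8n+8)$. Factorizing $c_n$, we find that for $|a'-a|\le s$,
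\[
|c_n(a')|\le\Bigl(1-\frac1{8n+8}\Bigr)^{-(2n+2)}|c_n(a)|\le2|c_n(a)| .
\]
Since $\partial_a^{k-1}g=(k-1)!\,g^k$, Cauchy's estimate gives $|[t^n]g^k|\le2s^{1-k}|c_n(a)|$. This implies \eqref{eq:dominant}.
\end{proof}

\begin{proposition}\label{prop:long}
Let $g=\sum c_nt^n$ be dominant, with radius of convergence $1$, and let $\eta>0$. Then only finitely many $M$ satisfy
\begin{equation}\label{eq:long}
|c_n|\le e^{-\eta M}\qquad\text{whenever } M<n\le2M .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there are infinitely many, and let $M$ be a large one. Put
\[
S=\sum_{n\le M}c_nt^n,\qquad m(y)=\max\Bigl\{1,\max_{|t|=e^y}|S(t)|\Bigr\},\qquad b=\eta/4 .
\]
For $n\le2M$,
\[
[t^n]S^2=[t^n]g^2-2\sum_{M<j\le n}c_jc_{n-j}.
\]
We have $\sum_{j\le M}|c_j|\le e^{o(M)}$. By \eqref{eq:dominant} and \eqref{eq:long}, the coefficients of $S^2$ with $n>M$ are therefore at most $e^{-\eta M+o(M)}$ in modulus. Together they contribute $o(1)$ to $S^2$ on $|t|\le e^b$.

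Let $0\le y\le b$ and $\kappa>0$. For all $n\le M$, apart from a fixed finite number,
\[
\bigl|[t^n]S^2\bigr|e^{ny}\le e^{4\sqrt n}|c_n|e^{ny}\le e^{4\sqrt n-\kappa n}\,m(y+\kappa).
\]
Now $4\sqrt n\le\kappa n/2+8/\kappa$ and $\sum_{n\ge0} e^{-\kappa n/2}\le e^{2/\kappa}$. Hence
\begin{equation}\label{eq:square}
m(y)^2\le Ce^{10/\kappa}\,m(y+\kappa),
\end{equation}
with $C$ independent of $M$, $y$ and $\kappa$.

Apply \eqref{eq:square} successively at $y_j=b-\frac b2(\frac23)^j$, with $\kappa=y_{j+1}-y_j=\frac b6(\frac23)^j$. As $m(y_j)\le m(b)<\infty$, we obtain
\[
\log m(b/2)\le\sum_{j\ge0}2^{-j-1}\Bigl(\log C+\frac{60}{b}\Bigl(\frac32\Bigr)^j\Bigr).
\]
The right-hand side is finite and independent of $M$. Thus $c_n=O(e^{-nb/2})$, which contradicts the assumption on the radius of convergence.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

Suppose that all powers of $g$ have a gap on $[N,(1+\eps)N]$. We truncate them at degree $N$ and magnify the resulting polynomials near a point of the circle of convergence. After this the coefficients in the gap become negligible, and approximate identities become exact identities in a differential ring $A$. We construct $A$ and establish its properties in \ref{sec:ring} and \ref{sec:ringproof}.

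The truncated powers form a Hankel matrix of finite rank over $A$, so they are the moments of a distribution with finite support. In \ref{sec:hankel} we show that the support is a single point, which belongs to $A$. This point splits $g$ into a part of very low frequency and a part of frequency at least $\eps N$. The long gap lies between the two, as we verify in \ref{sec:short}.

\subsection{A differential ring of sequences}\label{sec:ring}
Fix an infinite set $\cN$ of positive integers, numbers $L=L_N\to\infty$, and a free ultrafilter $\cU$ on $\cN$. In \ref{sec:ring} and \ref{sec:ringproof} limits are taken along $\cU$, and ``almost all $N$'' means all $N$ in some member of $\cU$. The complex variable is $\tau$, and we write $x=\operatorname{Re}\tau$ and $x^+=\max\{x,0\}$.

Consider sequences $u=(u_N)$ of power series in $\tau$ whose radii of convergence tend to infinity. Call $u$ \emph{moderate} if there are $C,d\ge0$ such that for every $R$, and almost all $N$,
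\begin{equation}\label{eq:moderate}
L^{-1}\log|u_N(\tau)|\le C+dx^+,\qquad|\tau|\le R .
\end{equation}
The moderate sequences form a ring. By Cauchy's estimate it is closed under $\partial=\mathrm d/\mathrm d\tau$.

On a fixed disc, consider the functions $v$ that are subharmonic or $\equiv-\infty$, and are bounded above by a fixed constant. By (H), the functions $e^v$ form a compact subset of $L^1$, on which $\max_Kv$ is upper semicontinuous. So every moderate sequence has a \emph{potential}
\[
[u]:=\lim L^{-1}\log|u_N|\le C+dx^+ .
\]
The convergence is as in (H), the inequality in (H) holds along $\cU$, and $[u]$ is either subharmonic in $\bC$ or $\equiv-\infty$. Moreover
\begin{equation}\label{eq:rules}
[uv]=[u]+[v],\qquad[u+v]\le\max\{[u],[v]\},\qquad[\partial u]\le[u].
\end{equation}
The last rule follows from (H) and Cauchy's estimate on small discs.

Call $u$ \emph{null} if $[u]\equiv-\infty$. By \eqref{eq:rules}, the null sequences form a prime ideal that is stable under $\partial$. Let $A$ be the quotient ring. It is an integral domain containing $\bC$. Let $F$ be its field of fractions.

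For $u\in A\setminus\{0\}$ define
\begin{align*}
\ord u&:=\max\{\lambda:\ [u]-\lambda x\text{ is bounded above for }x<0\},\\
\deg u&:=\min\{\lambda:\ [u]-\lambda x\text{ is bounded above for }x>0\}.
\end{align*}
To see that these exist, recall the Riesz--Herglotz representation \cite{AG}. A non-negative superharmonic function $W\not\equiv\infty$ in either half-plane is uniquely the sum of a Green potential, the Poisson integral of a positive measure on the boundary line, and a term $\gamma(W)|x|$. The number $\gamma(W)$ is the largest $\gamma$ with $W\ge\gamma|x|$. It is additive in $W$ and vanishes on constants. Consequently
\[
\ord u=\gamma(C-[u]),\qquad \deg u=d-\gamma(C+dx-[u]),
\]
computed in the left and right half-plane respectively.

It follows from this and \eqref{eq:rules} that $\ord$ and $-\deg$ are real valuations, trivial on $\bC$. We extend them to $F$, with $\ord0=+\infty$ and $\deg0=-\infty$.

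\begin{proposition}\label{prop:ring}
The ring $A$ has the following properties.
\begin{itemize}
\item[(A1)] If $u\in A\setminus\{0\}$, then $0\le\ord u\le\deg u$.
\item[(A2)] If $u\in F$, then $\ord\partial u\ge\ord u$ and $\deg\partial u\le\deg u$.
\item[(A3)] If $u\in F\setminus\{0\}$ and $\partial u=0$, then $\ord u=0$.
\item[(A4)] If $u\in F$ and $u^2,u^3\in A$, then $u\in A$.
\end{itemize}
\end{proposition}

Property (A4) says that $A$ is seminormal in the sense of Swan \cite{Sw}.

\subsection{Proof of Proposition \ref{prop:ring}}\label{sec:ringproof}
(A1) By \eqref{eq:moderate}, $\ord u\ge0$. Suppose that $\deg u<\ord u$. For each $\lambda$ between these numbers, $[u]-\lambda x$ is bounded above in $\bC$, and hence constant. This cannot happen for two different $\lambda$.

\smallskip
(A2) For $u\in A$ use \eqref{eq:rules}. The general case follows from the quotient rule.

\smallskip
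(A3) Write $u=p/q$ with $p,q$ moderate and not null. Then $q\,\partial p-p\,\partial q$ is null. For almost all $N$, the maximum of $|q_N|$ on $|\tau|\le1$ is at least $e^{-O(L)}$, and its maximum on any fixed disc is at most $e^{O(L)}$. By Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}, we then have $|q_N|\ge e^{-O(L)}$ on $|\tau|\le2$, outside discs whose radii have sum less than $1/2$. So this bound holds on some circle $|\tau|=r_N$ with $1\le r_N\le2$.

Let $\lambda_N$ be the value of $p_N/q_N$ at one point of that circle. The sequence $\lambda=(\lambda_N)$ of constant functions is moderate. Integrating $\partial(p_N/q_N)$ along the circle, we find that $L^{-1}\log|p_N-\lambda_Nq_N|\to-\infty$ uniformly there. By the maximum principle the same holds in the unit disc, so $p-\lambda q$ is null. Thus $u=\lambda$ lies in $A$ and has constant potential, and $\ord u=0$.

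\smallskip
(A4) Assume $u\neq0$, and represent $u^2$ and $u^3$ by moderate sequences $p$ and $q$. Then $p^3-q^2$ is null. We need a moderate $w$ such that $pw-q$ is null.

Let $C,d$ be constants for $p$ in \eqref{eq:moderate}. Let $j=j_N$ be the largest integer $j\le N$ such that, on $|\tau|\le3j$, the functions $p_N,q_N$ are holomorphic, $p_N$ satisfies \eqref{eq:moderate}, and $|p_N^3-q_N^2|\le e^{-3j^2L}$. It exists for almost all $N$, and $j_N\to\infty$. Dropping the index $N$, put
\[
\eta=e^{-j^2L},\qquad\sigma=|p|^2+\eta^2,\qquad v=q\bar p/\sigma .
\]
On $|\tau|\le3j$ we have $|q|^2\le|p|^3+\eta^3\le2\sigma^{3/2}$. Therefore
\begin{equation}\label{eq:v}
|v|\le2\sigma^{1/4},\qquad|pv-q|=|q|\eta^2/\sigma\le2\eta^{3/2}.
\end{equation}
Also $\partial v/\partial\bar\tau=\eta^2q\,\overline{p'}/\sigma^2$ and $\Delta\log\sigma=4\eta^2|p'|^2/\sigma^2$, so that
\[
|\partial v/\partial\bar\tau|^2\le\eta\,\Delta\log\sigma .
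\]
Since $|\log\sigma|=O(j^2L)$ on $|\tau|\le3j$, integration against a cut-off function gives
\[
\int_{|\tau|<2j}\Delta\log\sigma=O(j^2L).
\]

Let $\psi$ be the convolution of $1/(\pi\tau)$ with the restriction of $\partial v/\partial\bar\tau$ to $|\tau|<2j$. By Young's inequality, the $L^2$ norm of $\psi$ on this disc is $O(j^2\sqrt{\eta L})$, which is at most $\eta^{1/3}$ for almost all $N$. The function $w=v-\psi$ is holomorphic in $|\tau|<2j$.

Now use \eqref{eq:v} and the mean value property on discs of radius $1$. For $\tau$ in any fixed disc and almost all $N$, we get
\[
|w(\tau)|\le2\max_{|\tau'-\tau|\le1}\sigma(\tau')^{1/4}+\eta^{1/3},\qquad
|(pw-q)(\tau)|\le2\eta^{3/2}+e^{O(L)}\eta^{1/3}.
\]
So $w$ is moderate and $pw-q$ is null. \qed

\subsection{A Hankel matrix of finite rank}\label{sec:hankel}
This subsection is algebraic, and uses only Proposition \ref{prop:ring}.

Let $A^*$ be the \emph{complete integral closure} of $A$. It is the ring of those $u\in F$ for which there is a $q\in A\setminus\{0\}$ with $qu^n\in A$ for all $n\ge0$. We need three facts about it.
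\begin{itemize}
\item Property (A1) holds in $A^*$. Apply (A1) to $qu^n$ and let $n\to\infty$.
\item The ring $A^*$ is integrally closed in $F$. Indeed, let $u\in F$ be integral over $A'=A[u_1,\dotsc,u_k]$, where $u_i\in A^*$. The elements of $A'$ have a common denominator in $A$, and hence so do those of the finite $A'$-module $A'[u]$.
\item We have $\partial A^*\subset A^*$. This is Seidenberg's theorem \cite{Se}, which holds for every derivation of an integral domain containing $\mathbb Q$.
\end{itemize}

\begin{proposition}\label{prop:hankel}
Let $\eps>0$, and let $h$ and $p_0=1,p_1,p_2,\dotsc$ be elements of $A$ with
\[
\deg p_k\le1,\qquad\ord(p_k-h^k)\ge1+\eps\qquad\text{for all }k .
\]
Then there is a $w\in A$ such that $\deg w\le0$ and $\ord(h-w)\ge\eps$.
\end{proposition}

Step 1 below follows Kronecker's rationality criterion. The use of a derivation in Step 2 is in the spirit of Kolchin's and Osgood's work on Diophantine approximation in function fields \cite{Ko,Os}. Step 3 is close to the subintegrality criterion of Roberts and Singh \cite{RS}, and uses Traverso's observation \cite{Tr} that seminormality makes conductors radical.

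\begin{proof}
Define an $F$-linear functional $\varphi$ on $F[y]$ by $\varphi(y^k)=p_k$.

\medskip
\noindent\textbf{Step 1: $\varphi$ has finite support.}
A $k\times k$ minor of the matrix $(p_{i+j})_{i,j\ge0}$ has degree at most $k$. Since $(h^{i+j})$ has rank one and $\ord h\ge0$, the minor has order at least $(k-1)(1+\eps)$. By (A1) it vanishes unless $(k-1)(1+\eps)\le k$. So the matrix has finite rank $m$, where
\begin{equation}\label{eq:rank}
1\le m\le(1+\eps)/\eps .
\end{equation}
The kernel of the bilinear form $\varphi(\Phi_1\Phi_2)$ is an ideal of $F[y]$, generated by a monic polynomial $B$ of degree $m$ in $y$. The form is non-degenerate on $F[y]/(B)$, so
\[
H:=\det(p_{i+j})_{0\le i,j<m}\ne0 .
\]
For $c\in\bC$, multiplication by $c-y$ on $F[y]/(B)$ has determinant $B(c)$. Hence, for all $n\ge0$,
\[
H\,B(c)^n=\det\bigl(\varphi(y^{i+j}(c-y)^n)\bigr)_{0\le i,j<m}.
\]
The entries on the right are $\bC$-linear combinations of the $p_k$. So the determinant lies in $A$ and has degree at most $m$, whatever $n$ is. Thus $B(c)\in A^*$ and $\deg B(c)\le0$. By interpolation, all coefficients of $B$ lie in $A^*$ and have degree at most $0$.

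\medskip
\noindent\textbf{Step 2: the support is a single point.}
Let $w_1,\dotsc,w_\ell$ be the distinct roots of $B$ in a splitting field $F'$. Extend $\partial$ and the two valuations to $F'$, and extend $\varphi$ linearly to $F'[y]$. The extension of $\partial$ is unique, so it commutes with the Galois group.

The $w_i$ are integral over $A^*$, and $\ord w_i\ge0\ge\deg w_i$. Hence
\[
D:=\prod_{i\ne j}(w_i-w_j)
\]
and the coefficients of $B_0:=\prod_i(y-w_i)$ lie in $A^*$ and have degree at most $0$. By (A1), $\ord D=\deg D=0$. In particular $\ord(w_i-w_j)=0$ for $i\ne j$.

Let $\cR$ be the ring of those $u\in F'$ such that $\deg u\le0$ and $D^Ku$ is integral over $A^*$ for some $K$. All its elements have non-negative order. It contains
\[
\cR_0:=\bC\bigl[w_i,\ (w_i-w_j)^{-1}\bigr].
\]
It also contains $\partial w_i=-(\partial B_0)(w_i)/\prod_{j\ne i}(w_i-w_j)$, by (A2) and Seidenberg's theorem. Here $\partial B_0$ is obtained by differentiating the coefficients. Thus $\partial\cR_0\subset\cR$.

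For $\Phi\in\cR_0[y]$, the difference $\varphi(\Phi)-\Phi(h)$ is an $\cR_0$-linear combination of the elements $p_k-h^k$. So, by (A2),
\begin{equation}\label{eq:approx}
\ord\bigl(\varphi(\Phi)-\Phi(h)\bigr)\ge1+\eps,\qquad
\ord\partial\bigl(\varphi(\Phi)-\Phi(h)\bigr)\ge1+\eps .
\end{equation}
Taking $\Phi=B$ gives $\ord B(h)\ge1+\eps$. The numbers $\ord(h-w_i)$ are non-negative, and at most one of them is positive. After renumbering we therefore have
\begin{equation}\label{eq:close}
m\ord(h-w_1)\ge1+\eps .
\end{equation}

By the Chinese remainder theorem there are unique $E_i\in\cR_0[y]$, of degree less than $\ell(m+1)$ in $y$, such that
\[
E_i\equiv\delta_{ij}\pmod{(y-w_j)^{m+1}}\qquad\text{for all } j .
\]
Put $\gamma_i=\varphi(E_i)$; this is the mass of $\varphi$ at $w_i$. We have $\sum\gamma_i=\varphi(1)=1$, and the Galois group permutes the pairs $(w_i,\gamma_i)$.

The element $E_i(h)-\delta_{i1}$ lies in $(h-w_1)^{m+1}\cR_0[h]$, and its derivative lies in $(h-w_1)^m\cR[h,\partial h]$. So \eqref{eq:approx} and \eqref{eq:close} give
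\begin{equation}\label{eq:masses}
\ord(\gamma_i-\delta_{i1})\ge1+\eps,\qquad\ord\partial\gamma_i\ge1+\eps .
\end{equation}
On the other hand, $\partial\gamma_i$ is an $\cR$-linear combination of the $p_k$ and $\partial p_k$. Hence $\deg\partial\gamma_i\le1$, and for some $K$ all $D^K\partial\gamma_i$ are integral over $A^*$.

For $j\ge1$, the $j$th elementary symmetric function of the $D^K\partial\gamma_i$ thus lies in $A^*$. Its order is at least $j(1+\eps)$ and its degree is at most $j$, so it vanishes by (A1). We conclude that $\partial\gamma_i=0$ for all $i$.

Now consider the $j$th elementary symmetric function of the $\gamma_i$. It lies in $F$ and is killed by $\partial$. For $j\ge2$ it has positive order by \eqref{eq:masses}, so it vanishes by (A3). Hence one of the $\gamma_i$ is $1$ and the others are $0$. By \eqref{eq:masses} it is $\gamma_1$ that equals $1$. It follows that $w:=w_1$ is fixed by the Galois group, and so $w\in A^*$. We have $\deg w\le0$, and $\ord(h-w)\ge\eps$ by \eqref{eq:rank} and \eqref{eq:close}.

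Put $s_j=\varphi((y-w)^j)\in A[w]\subset A^*$. Then $s_0=1$ and $\deg s_j\le1$. For $j\ge m$ we have $\ord s_j\ge1+\eps$ by \eqref{eq:approx} and \eqref{eq:close}, and so $s_j=0$. Thus
\[
\varphi(\Phi)=\sum_{i<m}s_i\,\frac{\Phi^{(i)}(w)}{i!},
\]
where the derivatives are taken with respect to $y$.

\medskip
\noindent\textbf{Step 3: the point belongs to $A$.}
Consider the conductor
\[
\mathfrak c=\{u\in A[w]:\ uA[w]\subset A\},
\]
which is an ideal of $A[w]$. It is a radical ideal. For if $u^n\in\mathfrak c$ and $v\in A[w]$, then $(uv)^k\in A$ for all $k\ge n$. When $n\ge2$, (A4) shows that also $(uv)^{n-1}\in A$. Repeating this, we reach $uv\in A$.

We prove by descending induction that all $s_j$ lie in $\mathfrak c$. Suppose that $s_i\in\mathfrak c$ for $i>j$. Then
\[
\varphi_j(\Phi):=\sum_{i\le j}s_i\,\frac{\Phi^{(i)}(w)}{i!}
\]
maps $A[y]$ into $A$, because $\varphi$ does. So for $\Phi\in A[y]$,
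\[
\det\bigl(\varphi_j(y^{\alpha+\beta}\Phi)\bigr)_{0\le\alpha,\beta\le j}\in A .
\]
The determinant is unchanged if the basis $y^\alpha$ is replaced by $(y-w)^\alpha$. In that basis the entries vanish for $\alpha+\beta>j$ and equal $s_j\Phi(w)$ for $\alpha+\beta=j$. Hence $s_j^{j+1}v^{j+1}\in A$ for every $v\in A[w]$.

Each $v$ is a $\bC$-linear combination of the powers $(v+c)^{j+1}$, $c\in\bC$. Therefore $s_j^{j+1}\in\mathfrak c$, and so $s_j\in\mathfrak c$. For $j=0$ this says that $1\in\mathfrak c$. Thus $w\in A$.
\end{proof}

\subsection{Short gaps force long gaps}\label{sec:short}

\begin{proposition}\label{prop:short}
Let $g=\sum c_nt^n$ have radius of convergence $1$. Let $\eps,\delta>0$, and let $\cN$ be an infinite set of positive integers. Suppose that for each $k\ge1$ and all large $N\in\cN$,
\[
\bigl|[t^n]g^k\bigr|\le e^{-\delta N}\qquad\text{whenever }N\le n\le(1+\eps)N .
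\]
If $0<\alpha<\beta<\eps$, then there is an $\eta>0$ such that for all large $N\in\cN$,
\[
|c_n|\le e^{-\eta N}\qquad\text{whenever }\alpha N\le n\le\beta N .
\]
\end{proposition}

\begin{proof}
Suppose not. After shrinking $\cN$, there are indices $n=n_N$ with $|c_n|\ge e^{-o(N)}$ and $s_N:=n/N\to s\in(0,\eps)$.

Let $P$ be the partial sum of $g$ up to degree $(1+\eps)N$, and let $P_k$ be the partial sum of $g^k$ up to degree $N$. Write $\|P\|$ for the sum of the moduli of the coefficients of $P$, so that $\|P\|\le e^{o(N)}$. The series $P^k$ and $g^k$ agree up to degree $(1+\eps)N$. So for fixed $k$ and large $N$,
\begin{equation}\label{eq:sections}
\begin{aligned}
|P_k(t)|&\le\|P\|^k\max\{1,|t|\}^N &&(t\in\bC),\\
|P(t)^k-P_k(t)|&\le\eps Ne^{-\delta N}+\|P\|^k|t|^{(1+\eps)N} &&(|t|\le1).
\end{aligned}
\end{equation}
Choose $L=L_N=o(N)$ such that $\log N$, $\log^+\|P\|$ and $\log^+(1/|c_n|)$ are all $o(L)$.

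The integral
\[
I(\zeta)=\int_{-i\infty}^{i\infty}P(\zeta e^{L\tau/N})\,e^{L(\tau^2-s_N\tau)}\dd\tau
\]
is a polynomial in $\zeta$, in which $\zeta^n$ has the coefficient $ic_n\sqrt{\pi/L}$. So there is a point $\zeta=\zeta_N$ on the unit circle with
\begin{equation}\label{eq:lower}
|I(\zeta)|\ge e^{-o(L)} .
\end{equation}

Fix a free ultrafilter $\cU$ on $\cN$ and form the ring $A$. The sequences
\[
h=P(\zeta e^{L\tau/N}),\qquad p_k=P_k(\zeta e^{L\tau/N})
\]
are moderate, with $[h]\le(1+\eps)x^+$ and $[p_k]\le x^+$. Since $\delta N/L\to\infty$, the second line of \eqref{eq:sections} gives $[h^k-p_k]\le(1+\eps)x$ for $x<0$. By Proposition \ref{prop:hankel} we can write $h=w+v$, where $w$ and $v$ are moderate, $\deg w\le0$ and $\ord v\ge\eps$.

The potential $[w]$ is bounded above in $\bC$, so it is a constant, possibly $-\infty$. Far to the left we have $[w]\le\max\{[h],[v]\}\le0$. Hence $[w]\le0$ everywhere, and then $[v]\le0$ for $x\le0$. The Riesz--Herglotz representation of $-[v]$ improves the last bound, and we obtain
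\begin{equation}\label{eq:split}
[w]\le0\ \text{ in }\bC,\qquad[v]\le\eps x\ \text{ for }x\le0 .
\end{equation}

The part of $I(\zeta)$ with $|\operatorname{Im}\tau|\ge1$ is at most $e^{-L+o(L)}$ in modulus. In the remaining part, from $-i$ to $i$, we treat $w$ and $v$ separately. Write $\tau=x+iy$ and fix $0<\kappa<\min\{s,\eps-s\}$.

For $w$, move the path to the polygon with vertices $-i,\ \kappa-i,\ \kappa+i,\ i$. On it, by \eqref{eq:split},
\[
[w]+\operatorname{Re}(\tau^2-s\tau)\le x(x-s)-y^2<0 .
\]
For $v$, move the path to the polygon with vertices $-i,\ -\kappa-i,\ -\kappa+i,\ i$. On it,
\[
[v]+\operatorname{Re}(\tau^2-s\tau)\le x(x+\eps-s)-y^2<0 .
\]
Both paths are compact, so the inequality in (H) gives $\lim_{\cU}L^{-1}\log|I(\zeta)|<0$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:gaps}]
By Picard's theorem, $g=1/(f-a)$ extends to an entire function for at most two values of $a$. By Lemma \ref{lem:generic}, it therefore suffices to show that a dominant series $g$ with finite radius of convergence has no Ostrowski gaps. We may take the radius to be $1$.

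Suppose that \eqref{eq:gap} holds for all $N$ in an infinite set $\cN$. By \eqref{eq:dominant}, the hypothesis of Proposition \ref{prop:short} holds with $\delta/2$ in place of $\delta$. Apply that proposition with $\alpha=\eps/4$ and $\beta=3\eps/4$, and put $M=\lceil\eps N/4\rceil$. For all large $N\in\cN$ we get $|c_n|\le e^{-(\eta/\eps)M}$ whenever $M<n\le2M$. This contradicts Proposition \ref{prop:long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:gaps} at each point of a countable dense subset of $\Omega$. The union $E$ of the exceptional sets has dimension zero. For $a\notin E$, Lemma \ref{lem:reduction} gives (ii), and (i) follows.
\end{proof}

\subsection{Exceptional values do occur}

\begin{proposition}\label{prop:sharp}
There is a function $f$, holomorphic in the unit disc and continuous on its closure, with $|f|<1$ and with the unit circle as natural boundary, that has the following property. For all $a$ in a dense $G_\delta$ subset of $\{|a|>1\}$, a subsequence of the measures $\mu_n$ of $Q=1/(f-a)$ tends vaguely to $0$. For these $a$, both conclusions of Theorem \ref{th:main} fail.
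\end{proposition}

\begin{proof}
Let $\mathcal B$ be the open unit ball of the disc algebra. For $j\ge2$, let $G_j$ be the set of pairs $(f,a)\in\mathcal B\times\{|a|>1\}$ such that $Q^{(n)}$ has no zeroes in $|z|\le1-1/j$ for some $n\ge j$. This set is open.

For fixed $a$, the map $f\mapsto1/(f-a)$ is a homeomorphism of $\mathcal B$ onto an open subset of the disc algebra. Polynomials of degree at least $j$ are dense there, and a polynomial of degree $n$ has a non-zero constant as its $n$th derivative. So $\{f:(f,a)\in G_j\}$ is open and dense in $\mathcal B$.

Next fix a disc centred on the unit circle, and a bound. The $f\in\mathcal B$ that continue to this disc with this bound form a closed set, by Montel's theorem. It has empty interior, as one sees by adding a small multiple of $z^n$ with $n$ large. Countably many such sets cover all continuable $f$.

By Baire's theorem there is a non-continuable $f\in\mathcal B$ with $(f,a)\in G_j$ for all $j$ and all $a$ in a countable dense set. The required set of values is $\bigcap_j\{a:(f,a)\in G_j\}$. Finally, $Q$ is non-continuable along with $f$, so $\mu$ is the non-zero measure of Example \ref{ex:disc}.
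\end{proof}

\section{Vector fields and P\'olya's theorem in higher dimensions}\label{sec:higher}

Theorem \ref{th:gaps} asks nothing of the singularities. It can therefore be applied along the solutions of a differential equation, whose singularities are usually unknown.

Let $X$ be a holomorphic vector field on a connected complex manifold $Y$. Let $Q$ be meromorphic on $Y$, and let $U$ be the open set where $Q$ is holomorphic. For $p\in U$, the Taylor series of $Q$ along the integral curve through $p$ is
\begin{equation}\label{eq:lie}
\sum_{n\ge0}\frac{X^nQ(p)}{n!}\,t^n .
\end{equation}
Let $\rho(p)$ be its radius of convergence, and put $\Psi_n=n^{-1}\log|X^nQ/n!|$. Write $[Z_n]$ for the current of integration over the zero divisor of $X^nQ$ in $U$, and let $dd^c=\frac i\pi\partial\bar\partial$.

\begin{theorem}\label{th:currents}
Let $f$ be meromorphic on $Y$, with $Xf\not\equiv0$. For all $a$ outside a set of Hausdorff dimension zero, the following holds for $Q=1/(f-a)$. The functions $\Psi_n$ converge in $L^1_{loc}(U)$ to a plurisubharmonic function $\Psi$, equal to $-\log\rho$ almost everywhere, and
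\[
\frac1n[Z_n]\to dd^c\Psi
\]
as currents on $U$.
\end{theorem}

\begin{proof}
Let $Y'$ be the set where $f$ is holomorphic and $Xf\ne0$. It is open and has full measure. Call $(p,a)\in Y'\times\bC$ \emph{good} if $f(p)\ne a$ and \eqref{eq:lie} has a finite radius of convergence and no Ostrowski gaps. The good pairs form a Borel set. For each $p\in Y'$, Theorem \ref{th:gaps} shows that $(p,a)$ is good for all $a$ outside a set of dimension zero.

Let $E$ be the Borel set of those $a$ for which $(p,a)$ fails to be good on a set of $p$ of positive measure. Suppose that $E$ has positive dimension. By Frostman's lemma \cite[Theorem 8.8]{Ma}, $E$ carries a probability measure that gives mass $O(r^\alpha)$ to discs of radius $r$, for some $\alpha>0$. This measure vanishes on sets of dimension zero, which contradicts Fubini's theorem. So $E$ has dimension zero.

Fix $a\notin E$. Near a point of $Y'\cap U$, choose a coordinate polydisc in which $X=\partial/\partial z_1$. On almost every disc in the $z_1$-direction, almost every point is good. By Lemma \ref{lem:reduction}, $\Psi_n\to-\log\rho$ in $L^1_{loc}$ on each such disc. Hence $\Psi_n\to-\log\rho$ locally in measure on $U$, and the limit is finite almost everywhere.

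The local existence of the flow and Cauchy's estimates show that the plurisubharmonic functions $\Psi_n$ are locally uniformly bounded above in $U$. By (H), every subsequence has a further subsequence converging in $L^1_{loc}(U)$. Its limit is plurisubharmonic and equals $-\log\rho$ almost everywhere. So the whole sequence converges. The last assertion follows from the Poincar\'e--Lelong formula $[Z_n]=n\,dd^c\Psi_n$.
\end{proof}

\begin{example}
Let $X$ be any polynomial vector field on $\bC^m$, for instance the Lorenz system, or the Halphen system, whose solutions have natural boundaries. Let $f$ be a polynomial that is not a first integral. Then
\[
X^nQ=\frac{R_n}{(f-a)^{n+1}},\qquad R_0=1,\quad R_{n+1}=(f-a)\,XR_n-(n+1)\,R_n\,Xf .
\]
For all $a$ outside a set of dimension zero, the hypersurfaces $R_n=0$ have a limit distribution in $\{f\neq a\}$. Its potential at almost every point $p$ is minus the logarithm of the distance, in complex time, from $p$ to the nearest singularity of $Q$ along the solution.
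\end{example}

\section{A variant and further problems}

\subsection{Partial sums}
Two classical theorems concern a power series with finite positive radius of convergence and no Ostrowski gaps; see \cite{Bo,Fe}. By Ostrowski's theorem, no subsequence of its partial sums converges uniformly near a point of the circle of convergence; that is, the series is not overconvergent. By the theorem of Carlson and Bourion, the normalized zero-counting measures of its partial sums converge to the uniform measure on that circle. Together with Theorem \ref{th:gaps}, they give the following.

\begin{corollary}
Let $f$ be a non-constant meromorphic germ at $0$. For all $a$ outside a set of Hausdorff dimension zero, the Taylor series of $1/(f-a)$ is not overconvergent, and the zeroes of its partial sums equidistribute on the circle of convergence along the full sequence.
\end{corollary}

For an arbitrary series, the Jentzsch--Szeg\H o theorem gives this equidistribution only along a subsequence.

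\subsection{The exceptional set}
Two questions remain open here. First, does the set $E$ in Theorem \ref{th:main} always have logarithmic capacity zero, as the exceptional sets of Frostman and Nevanlinna do? The covering in Lemma \ref{lem:generic} is too large to show this. Second, our method gives no practical way to decide whether a prescribed value is exceptional. In particular, we do not know whether every solution $Q$ of an algebraic differential equation with $\rho<\infty$ obeys the Voronoi law without any perturbation.

\begin{thebibliography}{99}

\bibitem{AG} D.~H.~Armitage and S.~J.~Gardiner, \textit{Classical potential theory.} Springer, London (2001).

\bibitem{BH} R.~B\o gvad and Ch.~H\"agg, \textit{A refinement for rational functions of P\'olya's method to construct Voronoi diagrams.} J. Math. Anal. Appl. 452 (2017); arXiv:1610.00921.

\bibitem{BSTW} R.~B\o gvad, B.~Shapiro, G.~Tahar and S.~Warakkagun, \textit{The translation geometry of P\'olya's shires.} arXiv:2503.07895.

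\bibitem{Bo} G.~Bourion, \textit{L'ultraconvergence dans les s\'eries de Taylor.} Actualit\'es Sci. Ind. 472, Paris (1937).

\bibitem{Fe} J.~L.~Fern\'andez, \textit{Zeros of sections of power series: deterministic and random.} Comput. Methods Funct. Theory 17 (2017), 463--486.

\bibitem{Ge} R.~M.~Gethner, \textit{Zeros of the successive derivatives of Hadamard gap series.} Trans. Amer. Math. Soc. 339 (1993), 799--807.

\bibitem{Ha} Ch.~H\"agg, \textit{The asymptotic zero-counting measure of iterated derivatives of a class of meromorphic functions.} Ark. Mat. 57 (2019); arXiv:1710.01679.

\bibitem{HS} Ch.~H\"agg and B.~Shapiro, \textit{Zero asymptotics for successive derivatives of hyperexponential functions with finite essential singularities.} arXiv:2604.09333.

\bibitem{Ho} L.~H\"ormander, \textit{The analysis of linear partial differential operators I.} Springer, Berlin (1983).

\bibitem{Ko} E.~R.~Kolchin, \textit{Rational approximation to solutions of algebraic differential equations.} Proc. Amer. Math. Soc. 10 (1959).

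\bibitem{Le} B.~Ya.~Levin, \textit{Distribution of zeros of entire functions.} Amer. Math. Soc., Providence (1980).

\bibitem{Ma} P.~Mattila, \textit{Geometry of sets and measures in Euclidean spaces.} Cambridge University Press (1995).

\bibitem{Os} C.~F.~Osgood, \textit{Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better.} J. Number Theory 21 (1985).

\bibitem{Po1} G.~P\'olya, \textit{\"Uber die Nullstellen sukzessiver Derivierten.} Math. Z. 12 (1922), 36--60.

\bibitem{Po2} G.~P\'olya, \textit{On the zeros of the derivatives of a function and its analytic character.} Bull. Amer. Math. Soc. 49 (1943), 178--191.

\bibitem{Ra} H.~R\aa dstr\"om, \textit{Zeros of successive derivatives.} Ark. Mat. 1 (1950), 101--139.

\bibitem{RS} L.~G.~Roberts and B.~Singh, \textit{Subintegrality, invertible modules and the Picard group.} Compositio Math. 85 (1993).

\bibitem{Se} A.~Seidenberg, \textit{Derivations and integral closure.} Pacific J. Math. 16 (1966), 167--173.

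\bibitem{SP} J.~K.~Shaw and C.~L.~Prather, \textit{A P\'olya ``shire'' theorem for functions with algebraic singularities.} Internat. J. Math. Math. Sci. 5 (1982), 691--706.

\bibitem{Sw} R.~G.~Swan, \textit{On seminormality.} J. Algebra 67 (1980).

\bibitem{Tr} C.~Traverso, \textit{Seminormality and Picard group.} Ann. Scuola Norm. Sup. Pisa 24 (1970).

\bibitem{We} M.~Weiss, \textit{P\'olya's shire theorem for automorphic functions.} Geom. Dedicata 100 (2003).

\end{thebibliography}
\end{document}
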